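\documentclass[oneside,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}

\newcommand{\Aone}{{\mathbb{A}^{1}}}
\newcommand{\Laone}{\mathrm{L}_{\Aone}}
\newcommand{\Loc}{\mathrm{L}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HA}{\mathbf{H}^{\Aone}}
\newcommand{\DA}{\mathrm{D}_{\Aone}(k)}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\End}{\operatorname{End}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A Short Proof of the Simplicial EHP Sequence for Motivic Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F42, 55Q40; Secondary 55Q25.}

\begin{abstract}
Wickelgren and Williams proved that $X \to \Omega\Sigma X \to \Omega\Sigma X^{\wedge 2}$ is a $2$-local $\Aone$-fiber sequence when $X = S^n \wedge \Gm^{\wedge q}$ and $n>1$, and they gave a condition in the Grothendieck--Witt ring under which this holds at other sets of primes. We reprove their theorem in full. The argument rests on one identity in a tensor algebra and one induction on connectivity. It uses no spectra and no spectral sequence.
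\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a pointed connected simplicial set $X$, the suspension map and the James--Hopf invariant form a sequence
\begin{equation}\label{eq:EHP}
X \to \Omega\Sigma X \to \Omega\Sigma X^{\wedge 2}.
\end{equation}
James \cite{James55,James56,James57} showed that this is a fiber sequence for an odd sphere, and a $2$-local fiber sequence for any sphere. In these cases the Hopf invariant is the only obstruction to desuspension, and the associated long exact sequences allow homotopy groups of spheres to be computed inductively.

Wickelgren and Williams \cite{WW} extended James's theorem to $\Aone$-homotopy theory over a perfect field $k$. Write $S^{n+q\alpha} = S^n \wedge \Gm^{\wedge q}$, let $\Sigma$ be the simplicial suspension, and let $\Omega$ be the $\Aone$-derived simplicial loop space. For a set of primes $P$, let $\Z_P$ be the ring obtained from $\Z$ by inverting the primes outside $P$. Let $\GW(k)$ be the Grothendieck--Witt ring. We give a new proof of their main result, \cite[Theorem 1.3]{WW}.

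\begin{tm}[Wickelgren--Williams]\label{tm:main}
Let $X = S^{n+q\alpha}$, where $n \ge 2$ and $q \ge 0$, and put $e = (-1)^{n+q}\langle -1\rangle^q$. Suppose $P$ is a set of primes such that $1+r(1+e)$ is invertible in $\GW(k)\otimes\Z_P$ for every integer $r \ge 1$. Then \eqref{eq:EHP} is a $P$-local $\Aone$-fiber sequence up to homotopy.
\end{tm}

As in their paper, the following cases can be read off, and the first yields the EHP spectral sequence (Corollary \ref{co:ss}).

\begin{co}\label{co:cases}
For $X = S^{n+q\alpha}$ with $n \ge 2$, the sequence \eqref{eq:EHP} is a $2$-local $\Aone$-fiber sequence up to homotopy. No localization is needed in either of the following situations:
\begin{itemize}
\item $e=-1$, as happens when $n$ is odd and $q$ is even;
\item $n+q$ is odd, and either $k$ is not formally real or $2\eta=0$ in $\mathrm{K}^{\mathrm{MW}}_*(k)$.
\end{itemize}
\end{co}

We keep the outline of \cite{WW}, which is attributed there to a course of Hopkins and through him to James and Ganea. One models \eqref{eq:EHP} by James constructions, compares $JX$ with the product $J(X^{\wedge 2})\times X$ over the common base $J(X^{\wedge 2})$, and cancels the base. In \cite{WW} the comparison map is built from the James splitting, so it exists only after suspension and only up to homotopy. To show that it is invertible, the authors carry Kuhn's stable decompositions of the diagonal and of the James--Hopf map \cite{Kuhn87,Kuhn01} over to presheaves, and count signs by means of involutions. To cancel the base, they construct a substitute for the Serre spectral sequence, prove that it is functorial for this kind of map, and run a comparison argument through its pages. These steps occupy Sections 5--7 of \cite{WW}. We replace them by two observations.

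The first is that on chains the comparison map has a closed formula. Put $R = \Z_P$, let $V$ be the reduced free simplicial $R$-module on $X$, and write $\bar x = [x]-[*]$. Both $R[JX]$ and $R[J(X^{\wedge 2})\times X]$ are isomorphic to the tensor algebra $T(V)$, and we compare them by the linear map
\[
c\big((1+\bar x_1)\cdots(1+\bar x_m)\big) = \Big(\prod_{i<j}(1+\bar x_i\bar x_j)\Big)(1+\bar x_1+\dots+\bar x_m).
\]
Multiplying out shows that $c$ is triangular for the tensor degree, and that its diagonal entries are products of the elements $1+e+\dots+e^{2r} = 1+r(1+e)$.

The second is that, since $c$ is an actual chain map over the base, we may take its cone before filtering. Let $C$ be the cone of the map on fibers. If $C$ is $d$-connective, the cells of the base of positive dimension contribute a $(d+2)$-connective complex to the cone of $c$. When that cone is acyclic, this contribution is $C[1]$. So $C$ is $(d+1)$-connective, and by induction it vanishes.

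Several ingredients have earlier sources. The substitution $x = 1+\bar x$ is due to Magnus \cite{Magnus}. Pavutnitskiy and Wu \cite{PW} relate it to the James--Hopf maps, and use an alternating sum over subwords, as we do, to show that these maps respect augmentation filtrations. The diagonal entries we obtain agree with those that \cite{WW} derives from Kuhn's formulas. The filtration by skeleta is the one used in \cite{WW}, and our induction is a form of the familiar proof of the graded Nakayama lemma. No result of \cite{WW} is assumed.

Other treatments of \eqref{eq:EHP} have a different scope. Asok, Wickelgren and Williams \cite{AWW} prove exactness in the metastable range for general motivic spaces, and Devalapurkar and Haine \cite{DH} do so in $\infty$-topoi. Bachmann and Hopkins \cite[Proposition 2.22]{BH} have recently constructed $p$-local fiber sequences of Toda's type for the spheres $S^{n+n\alpha}$. They use a motivic Eilenberg--Moore spectral sequence, together with a theorem that detects equivalences in motivic homology under hypotheses on the field.

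\subsection{The base field}
We assume $k$ perfect only in order to quote the foundational results listed in Section \ref{sec:background}. Finite fields are allowed, by \cite{HK}.

\subsection{Organization}
Section \ref{sec:background} states the background we use. Section \ref{sec:chains} computes the map $c$, and Section \ref{sec:cancel} proves the cancellation property. These two sections are independent of each other. They are combined in Section \ref{sec:EHP} to prove Theorem \ref{tm:main} and its corollaries.

\section{Background on \texorpdfstring{$\Aone$}{A1} homotopy theory}\label{sec:background}

Nothing in this section is new. Fix a set of primes $P$ and write $R = \Z_P$.

\subsection{Spaces and localization}
A \emph{space} is a simplicial presheaf on the category $\Sm_k$ of smooth $k$-schemes of finite type. A property holds \emph{sectionwise} if it holds after evaluation at every $U \in \Sm_k$. Otherwise, sheaves, weak equivalences and connectivity refer to the Nisnevich topology.

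Let $\Laone$ denote $\Aone$-localization, and let $\Loc$ denote localization with respect to both $\Aone$ and $P$; see \cite[\S4]{AFH}. We apply $\Loc$ only to simply connected spaces, for which the usual definitions of $P$-localization agree. A sequence of pointed spaces $F \to E \to B$ with constant composite is a \emph{$P$-local $\Aone$-fiber sequence up to homotopy} if the induced map from $\Loc F$ to the homotopy fiber of $\Loc E \to \Loc B$ is a weak equivalence.

We use the following facts about pointed spaces.
\begin{itemize}
\item[(S1)] If $Z$ is $d$-connected, $d\ge 0$, then so is $\Laone Z$ \cite[Theorem 6.38]{Morel}.
\item[(S2)] If $Z$ is $\Aone$-local, $i \ge 1$, and the sheaf $\pi_i Z$ is abelian, then $\pi_i Z$ is strictly $\Aone$-invariant \cite[Theorems 5.46 and 6.1, Corollary 6.2]{Morel}.
\item[(S3)] The functor $\Laone$ preserves homotopy fiber sequences with simply connected base \cite[Theorem 6.53]{Morel}.
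\item[(S4)] If $Z$ is simply connected, then so is $\Loc Z$, and the natural maps $\pi_i^{\Aone}(Z)\otimes R \to \pi_i(\Loc Z)$ are isomorphisms \cite[Theorem 4.3.9]{AFH}.
\end{itemize}
Since $R$ is flat over $\Z$, it follows from (S3), (S4) and the five lemma that $\Loc$ preserves homotopy fiber sequences of simply connected spaces.

\subsection{Chain complexes}
A \emph{complex} is a chain complex of presheaves of abelian groups on $\Sm_k$. A presheaf of simplicial $R$-modules is regarded as a complex by way of the alternating sum of the face maps. Tensor products of simplicial modules are formed degreewise. For a space $Z$, let $R[Z]$ be the free simplicial $R$-module on $Z$, and let $\tilde R[Z]$ be the kernel of $R[Z]\to R$.

We work in Morel's $\Aone$-derived category $\DA$ \cite[\S6.2]{Morel}; see also \cite[\S5.2]{CD}. The homology sheaves of the $\Aone$-localization of a complex $C$ are written $\HA_i(C)$. They have long exact sequences and commute with filtered colimits. A map inducing isomorphisms on all of them is an \emph{$\Aone$-quasi-isomorphism}. We call $C$ \emph{$d$-connective} if $\HA_i(C)=0$ for $i<d$, and \emph{$\Aone$-acyclic} if this holds for every $d$.
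\begin{itemize}
\item[(C1)] The functor $R[-]$ takes $\Aone$-weak equivalences to $\Aone$-quasi-isomorphisms. Tensoring with a presheaf of torsion-free groups preserves $\Aone$-quasi-isomorphisms. A strictly $\Aone$-invariant sheaf is $\Aone$-local as a complex. These are formal properties of $\DA$.
\item[(C2)] A complex whose ordinary homology sheaves vanish in degrees below $d$ is $d$-connective \cite[Theorem 6.22]{Morel}.
\item[(C3)] If $C$ is $d$-connective and $S$ is a presheaf of sets, then $R[S]\otimes C$ is $d$-connective. To see this, use (C1) to replace $C$ by its $\Aone$-localization, and apply (C2).
\end{itemize}

We pass from chains back to spaces by a Whitehead theorem. Integral versions appear in \cite[Theorem 4.2.2]{AFH} and \cite{Shimizu}; we include the usual argument in order to allow coefficients in $R$.

\begin{lm}\label{lm:whitehead}
Let $h: Z \to Z'$ be a map of simply connected pointed spaces. If $R[h]$ is an $\Aone$-quasi-isomorphism, then $\Loc h$ is a weak equivalence.
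\end{lm}

\begin{proof}
By (S1) and (C1) we may assume $Z$ and $Z'$ are $\Aone$-local. For $i\ge 2$, the relative homotopy sheaf $\pi_i(h)$ is $\pi_{i-1}$ of the homotopy fiber of $h$, which is $\Aone$-local. This sheaf is abelian, being a quotient of $\pi_2 Z'$ when $i=2$, so it is strictly $\Aone$-invariant by (S2). So is $M_i = \pi_i(h)\otimes R$, which is a filtered colimit of copies of $\pi_i(h)$.

Suppose $i$ is least such that $M_i \neq 0$, and let $K$ be the cone of $R[h]$. The classical relative Hurewicz theorem, applied to the $P$-localizations of the stalks, shows that the lowest nonzero homology sheaf of $K$ is $M_i$, in degree $i$. Truncation therefore gives a nonzero map $K \to M_i[i]$ in the derived category of sheaves. This is impossible, because $K$ is $\Aone$-acyclic and $M_i[i]$ is $\Aone$-local. Hence every $M_i$ vanishes, and the lemma follows from (S4).
\end{proof}

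\subsection{The twist class}\label{subsec:twist}
Let $X = S^{n+q\alpha}$ with $n\ge 2$, and let $e = (-1)^{n+q}\langle -1\rangle^q$, so that $e^2=1$. For $m \ge 1$, Morel constructs a ring homomorphism
\[
\GW(k) \to [X^{\wedge m},X^{\wedge m}]_{\Aone},
\]
which is an isomorphism if $q>0$ and is the rank if $q=0$. The transposition of two smash factors is the image of $e$ \cite[Corollary 6.43 and Lemma 3.43]{Morel}.

Put $V = \tilde R[X]$, so that $\tilde R[X^{\wedge m}] = V^{\otimes m}$. The functor $\tilde R[-]$ takes wedges to direct sums, and so respects the addition of maps out of a suspension. We obtain a ring homomorphism
\begin{equation}\label{eq:GWaction}
\GW(k)\otimes R \to \End_{\DA}(V^{\otimes m}).
\end{equation}
In $\DA$, an even permutation of the factors of $V^{\otimes m}$ acts as $1$ and an odd one acts as $e$.

\section{Chains on the James construction}\label{sec:chains}

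\subsection{The tensor algebra}
Let $X$ be any pointed space. All formulas in this subsection are natural in a pointed set. They are applied in each simplicial degree and over each $U\in\Sm_k$.

The \emph{James construction} $JX$ is the free monoid on $X$ with the base point as its unit. The \emph{James--Hopf map} is
\[
H: JX \to J(X^{\wedge 2}), \qquad H(x_1\cdots x_m) = \prod_{i<j} (x_i\wedge x_j).
\]
Here and below, pairs $i<j$ are ordered first by $j$ and then by $i$: thus $(1,2),(1,3),(2,3),(1,4),\dots$. The restriction of $H$ to the subspace $X\subset JX$ of one-letter words is constant.

Write $\bar x = [x]-[*]$. The elements $\bar x$ with $x \ne *$ form a basis of $V = \tilde R[X]$, and $R[X] = R\oplus V$. Define a map of spaces
\[
\beta: JX \to R[X], \qquad \beta(x_1\cdots x_m) = [*]+\bar x_1+\dots+\bar x_m .
\]
Both $H$ and $\beta$ are unchanged by inserting a base point into a word, so they are well defined. Note that $\beta(x)=[x]$ for $x \in X$. Our comparison map is the map of presheaves of simplicial $R$-modules
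\begin{equation}\label{eq:c}
c: R[JX] \to R[J(X^{\wedge 2})]\otimes R[X], \qquad c[w] = [H(w)]\otimes\beta(w).
\end{equation}

The monoid algebra $R[JX]$ is the free associative algebra on the elements $x \neq *$. It is therefore also free on the elements $\bar x = x-1$, which is to say
\[
R[JX] = T(V) = \bigoplus_{m\ge 0} V^{\otimes m}, \qquad x = 1+\bar x .
\]
In the same way $R[J(X^{\wedge 2})] = T(V^{\otimes 2})$, where $x\wedge y = 1+\bar x\bar y$. Multiplication identifies $T(V^{\otimes 2})\otimes(R\oplus V)$ with $T(V)$. So $c$ is a linear endomorphism of $T(V)$, given by
\begin{equation}\label{eq:f}
c(x_1\cdots x_m) = f_m(\bar x_1,\dots,\bar x_m), \qquad
f_m = \Big(\prod_{i<j}(1+t_it_j)\Big)(1+t_1+\dots+t_m).
\end{equation}
Here $f_m$ is a polynomial in noncommuting variables $t_1,\dots,t_m$. Let $g_m$ be its multilinear part, that is, the sum of the terms in which each variable occurs exactly once. Write $T^{\ge m} = \bigoplus_{l\ge m}V^{\otimes l}$.

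\begin{lm}\label{lm:triangular}
The map $c$ preserves each $T^{\ge m}$, and
\[
c(\bar x_1\cdots\bar x_m) \equiv g_m(\bar x_1,\dots,\bar x_m) \pmod{T^{\ge m+1}}.
\]
\end{lm}

\begin{proof}
For $I\subseteq\{1,\dots,m\}$, let $x_I$ be the corresponding subword of $x_1\cdots x_m$. Then
\[
\bar x_1\cdots\bar x_m = (x_1-1)\cdots(x_m-1) = \sum_I(-1)^{m-|I|}x_I .
\]
Deleting a letter is the same as replacing it by the base point. So $c(x_I)$ is obtained from $f_m$ by setting $t_i = \bar x_i$ for $i\in I$ and $t_i=0$ otherwise. A term of $f_m$ involving exactly the variables indexed by $I_0$ thus enters $c(\bar x_1\cdots\bar x_m)$ with the factor $\sum_{I\supseteq I_0}(-1)^{m-|I|}$. This factor is $1$ if $I_0=\{1,\dots,m\}$ and $0$ otherwise. A term involving all $m$ variables has degree at least $m$, with equality exactly when it is multilinear.
\end{proof}

\subsection{The diagonal entries}
Now let $X$, $e$ and $P$ be as in Theorem \ref{tm:main}.

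\begin{pr}\label{pr:c}
The map $c$ is an $\Aone$-quasi-isomorphism.
\end{pr}

\begin{proof}
By Lemma \ref{lm:triangular}, the map induced by $c$ on $T^{\ge m}/T^{\ge m+1} = V^{\otimes m}$ is a sum of permutations of the factors, one for each term of $g_m$. It is the identity for $m=0$. For $m\ge1$, by \eqref{eq:GWaction}, it acts in $\DA$ as the element $u_m \in \GW(k)$ obtained from $g_m$ by replacing each even permutation of the variables by $1$ and each odd one by $e$. Put $u_0=1$.

Suppose $m=2r+1$. A multilinear term of \eqref{eq:f} takes one variable $t_l$ from the last bracket and all the others from the product. Hence
\[
g_m = \sum_{l=1}^{m} g_{m-1}(t_1,\dots,\widehat{t_l},\dots,t_m)\,t_l .
\]
Moving $t_l$ to the end takes $m-l$ transpositions, so
\[
u_m = (1+e+\dots+e^{2r})\,u_{m-1} = \big(1+r(1+e)\big)\,u_{m-1}.
\]
Suppose instead that $m>0$ is even. A multilinear term then takes $1$ from the last bracket, and its final pair is the one containing $t_m$. Hence
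\[
g_m = \sum_{l=1}^{m-1} g_{m-2}(t_1,\dots,\widehat{t_l},\dots,t_{m-1})\,t_lt_m = g_{m-1}\,t_m ,
\]
and $u_m=u_{m-1}$. By the hypothesis on $P$, every $u_m$ is a unit of $\GW(k)\otimes R$.

Let $K_m$ be the cone of $c: T^{\ge m}\to T^{\ge m}$. We have shown that each $K_m/K_{m+1}$ is $\Aone$-acyclic, so $K_m \to K_0$ is an $\Aone$-quasi-isomorphism. Sectionwise, $X^{\wedge l}$ has the homotopy type of a wedge of $nl$-spheres, so the homology of $V^{\otimes l}$ lies in degree $nl$. By (C2), $K_m$ is $nm$-connective. Since $m$ is arbitrary, $K_0$ is $\Aone$-acyclic.
\end{proof}

\section{Cancelling the base}\label{sec:cancel}

The next proposition is a converse to the Leray--Hirsch theorem.

\begin{pr}\label{pr:cancel}
Let $p: E\to B$ be a sectionwise Kan fibration of spaces, where $B_0=B_1=*$, and let $F$ be its fiber. Let $M$ be a presheaf of simplicial $R$-modules and $\gamma: E\to M$ a map of spaces. Suppose that
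\[
R[E]\to R[B]\otimes M, \qquad [y]\mapsto[p(y)]\otimes\gamma(y),
\]
is an $\Aone$-quasi-isomorphism. Then so is the linear extension $R[F]\to M$ of $\gamma|_F$.
\end{pr}

\begin{proof}
For a space $Z$ over $B$, let $\Phi(Z)$ be the mapping cone of
\[
R[Z\times_BE]\to R[Z]\otimes M, \qquad [z,y]\mapsto[z]\otimes\gamma(y).
\]
The functor $\Phi$ preserves colimits and monomorphisms, since in each degree the source and target are direct sums indexed by the simplices of $Z$. It takes sectionwise weak equivalences over $B$ to sectionwise quasi-isomorphisms. For the source this holds because $p$ is a fibration, and for the target it holds by the Eilenberg--Zilber theorem. For $Z'\subseteq Z$, put $\Phi(Z,Z')=\Phi(Z)/\Phi(Z')$.

We are given that $\Phi(B)$ is $\Aone$-acyclic, and must prove the same of $C=\Phi(*)$. By (C2), $C$ is $0$-connective. Assuming it is $d$-connective, we show that it is $(d+1)$-connective.

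We first claim that for any presheaf of sets $S$ and any map $S\times\Delta^i\to B$, the complex
\[
\Phi_i(S) = \Phi(S\times\Delta^i,\,S\times\partial\Delta^i)
\]
is $(d+i)$-connective. If $i=0$, the map to $B$ is constant, so $\Phi_0(S)=R[S]\otimes C$ and (C3) applies. If $i>0$, let $\Lambda\subset\partial\Delta^i$ be a horn. Then $\Phi(S\times\Delta^i,S\times\Lambda)$ is acyclic, and the exact sequence of the triple gives
\[
\Phi_i(S) \simeq \Phi(S\times\partial\Delta^i,\,S\times\Lambda)[1] \cong \Phi_{i-1}(S)[1],
\]
where the last term is formed using the face missing from $\Lambda$. The claim follows by induction on $i$.

Apply the claim to the presheaf $B_i$ of $i$-simplices and to its subpresheaf $D_i$ of degenerate simplices, with their tautological maps to $B$. Over each $U$, the skeleton $\sk_iB$ is obtained from $\sk_{i-1}B$ by attaching one simplex for each element of $B_i(U)\setminus D_i(U)$. So the natural sequence
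\[
0\to\Phi_i(D_i)\to\Phi_i(B_i)\to\Phi(\sk_iB,\sk_{i-1}B)\to0
\]
is exact, and its last term is $(d+i)$-connective. Since $\sk_1B=*$, the complex $\Phi(B,*)$ has an exhaustive increasing filtration whose quotients are these terms for $i\ge2$. It is therefore $(d+2)$-connective.

On the other hand $\Phi(B)$ is $\Aone$-acyclic, so $\Phi(B,*)\cong C[1]$ in $\DA$. Hence $C$ is $(d+1)$-connective.
\end{proof}

\section{The simplicial EHP fiber sequence}\label{sec:EHP}

For a sectionwise connected pointed space $X$, James's theorem identifies $JX$ sectionwise with the loop space of $\Sigma X$. By (S3), applied to the path fibration, $\Laone JX$ is then the $\Aone$-derived loop space $\Omega\Sigma X$; see also \cite[\S2.4]{AWW}. Under this identification, \eqref{eq:EHP} is by definition the sequence
\[
X \to JX \xrightarrow{\;H\;} J(X^{\wedge 2}).
\]

\begin{proof}[Proof of Theorem \ref{tm:main}]
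This sequence is natural in $X$, and $J$ preserves sectionwise weak equivalences, so we may use the model $\Delta^n/\partial\Delta^n$ for $S^n$. Since $n\ge2$, each of $X$, $JX$ and $B=J(X^{\wedge2})$ then has a single simplex in degrees $0$ and $1$.

Apply a functorial factorization of maps of simplicial sets to $(H,\beta)$, obtaining
\[
JX \xrightarrow{\;\iota\;} E \xrightarrow{(p,\gamma)} B\times R[X],
\]
where $\iota$ is a sectionwise weak equivalence and $(p,\gamma)$ is a sectionwise Kan fibration. Simplicial modules are Kan complexes, so $p$ is also a sectionwise Kan fibration. Let $F$ be its fiber. As $H$ is constant on $X$, the map $\iota$ restricts to a map $h: X\to F$.

The map $R[E]\to R[B]\otimes R[X]$ determined by $p$ and $\gamma$ becomes $c$ on composing with $R[\iota]$. It is thus an $\Aone$-quasi-isomorphism, by Proposition \ref{pr:c}. By Proposition \ref{pr:cancel}, so is the second map in
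\[
R[X]\xrightarrow{R[h]}R[F]\xrightarrow{\;\gamma\;}R[X].
\]
The composite is the identity, because $\beta(x)=[x]$. Hence $R[h]$ is an $\Aone$-quasi-isomorphism.

Sectionwise, $X$ and $E$ are simply connected and $B$ is $(2n-1)$-connected, so $F$ is simply connected. By Lemma \ref{lm:whitehead}, $\Loc h: \Loc X\to\Loc F$ is a weak equivalence. Since $\Loc$ preserves homotopy fiber sequences of simply connected spaces, $\Loc F$ is the homotopy fiber of $\Loc JX\simeq\Loc E\to\Loc B$.
\end{proof}

The remaining deductions are routine and follow \cite{WW}.

\begin{proof}[Proof of Corollary \ref{co:cases}]
Since $e^2=1$, we have $(1+r+re)(1+r-re)=2r+1$, which is a unit in $\Z_{(2)}$. This gives the $2$-local statement.

For the integral statements it is enough to show that $1+e$ is nilpotent. This is clear if $e=-1$. In the remaining case $n$ is even, $q$ is odd, and $1+e=1-\langle-1\rangle$. As $(1+e)^{s+1}=2^s(1+e)$, we need only see that a power of $2$ kills this element. In characteristic $2$ it is zero. If $k$ is not formally real and has characteristic different from $2$, then a power of $2$ kills the Witt ring \cite[Chapter VIII]{Lam}, into which the elements of rank zero in $\GW(k)$ inject. Finally, if $2\eta=0$, then $2(1+e)=-2\eta[-1]=0$.
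\end{proof}

For $v\ge0$, let $\pi^{\Aone}_{i+v\alpha}(Z)$ be the $i$th homotopy sheaf of the space of pointed maps from $\Gm^{\wedge v}$ to $\Laone Z$. We take it to be zero for $i<0$.

\begin{co}\label{co:ss}
Let $n\ge2$ and $q,v\ge0$. For $j\ge0$, put $A_{i,j}=\Z_{(2)}\otimes\pi^{\Aone}_{i+j+v\alpha}(S^{n+j+q\alpha})$. There is a spectral sequence with differentials $d^s:E^s_{i,j}\to E^s_{i-1,j-s}$ and
\[
E^1_{i,j}=\Z_{(2)}\otimes\pi^{\Aone}_{i+j+1+v\alpha}(S^{2n+2j+1+2q\alpha})\quad(j\ge0),
\qquad E^1_{i,-1}=A_{i,0},
\]
all other terms being zero. It converges to the $2$-local $S^1$-stable homotopy sheaf $\colim_jA_{i,j}$. Keeping only the terms with $j<N$, for $N\ge0$, gives a spectral sequence converging to $A_{i,N}$.
\end{co}

\begin{proof}
Take pointed maps from $\Gm^{\wedge v}$ into the $2$-localized fiber sequence for $S^{n+j+q\alpha}$. This replaces each homotopy sheaf by its $v$-fold contraction \cite[Theorem 6.13]{Morel}, and contraction commutes with $\Z_{(2)}\otimes-$. We obtain long exact sequences
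\[
\cdots\to A_{i,j}\to A_{i,j+1}\to E^1_{i,j}\to A_{i-1,j}\to\cdots.
\]
They remain exact for $j<0$ if we set $A_{i,j}=0$ there, and together they form an exact couple. By (S1), $E^1_{i,j}=0$ when $j\ge0$ and $j>i-2n$. So only finitely many terms are nonzero for each $i$, and the spectral sequence converges. For the truncated version, replace $A_{i,j}$ by $A_{i,N}$ for all $j\ge N$.
\end{proof}

\end{document}
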